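\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On global attraction to a single solitary orbit\\
for the Klein--Gordon equation with concentrated nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3D Klein--Gordon field coupled at one point to a ${\rm U}(1)$-invariant nonlinear oscillator. For polynomial nonlinearities, solutions are known to approach the set of all solitary waves. We prove that each solution approaches a single solitary orbit, so that the limit frequencies $\omega_\pm$ exist. This holds for every real-analytic nonlinearity bounded below at infinity by a superlinear power. Unless the limit orbit belongs to an explicit countable set, the solution splits into a solitary wave, a free wave, and a remainder which vanishes in the global energy norm.

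The proof has two main ingredients. The first is a version of the Titchmarsh theorem for real-analytic nonlinearities. The second is an $L^2$ bound for the time-spectrum near the thresholds $\pm m$, which excludes a slow drift along the solitary manifold. Neither stability of the solitary waves nor a Fermi Golden Rule is assumed.
\end{abstract}

\section{Introduction}

This paper is about the long-time behaviour of a Klein--Gordon field interacting with a nonlinear point oscillator:
\begin{equation}\label{KG}
\left\{\begin{array}{l}
\ddot\psi(x,t)=(\Delta-m^2)\psi(x,t)+\zeta(t)\delta(x),\\[1mm]
\lim\limits_{x\to0}\big(\psi(x,t)-\zeta(t)G(x)\big)=F(\zeta(t)),
\end{array}\right.\qquad G(x)=\frac{e^{-m|x|}}{4\pi|x|}.
\end{equation}
Here $x\in\R^3$, $m>0$, and $F=\partial_{\bar\zeta}U$ with a real potential $U(\zeta)=u(|\zeta|^2)$. The system is ${\rm U}(1)$-invariant. Its solitary waves $\psi_\omega(x)e^{-i\omega t}$ typically form continuous families of ${\rm U}(1)$-orbits. Our aim is to show that every solution selects one orbit as $t\to+\infty$, and one as $t\to-\infty$.

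Kopylova proved that \eqref{KG} is globally well posed \cite{K16}. She also proved that, if $u$ is a polynomial of degree at least two with positive leading coefficient, then every solution converges in $L^2_{loc}$ to the \emph{set} of all solitary waves \cite{K17}. Attraction of this type goes back to A.~Komech and A.~Comech \cite{KK07,KK10}, who treated the 1D equation. Several point nonlinearities in 3D are considered in \cite{KK19}. These theorems allow the solution to wander forever along the solitary manifold. The survey \cite[Section 9.3]{CKK} lists attraction to a particular orbit as an open problem for this whole class of models, and we know of no later solution. For Schr\"odinger equations with point nonlinearities, convergence to one orbit is known for data close to a solitary wave, under spectral assumptions \cite{ANO,KKS}.

Polynomiality enters the attraction theorems through the Titchmarsh convolution theorem. For translation-invariant equations, Comech \cite{C19,C21} extended the corresponding step, that a solution with compact spectrum has only one frequency, to a class of algebraic nonlinearities.

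We improve the theorem of \cite{K17} in three ways, for the same initial data.
\begin{enumerate}
\item The solution converges to a single orbit. This is new for the polynomial nonlinearities of \cite{K17} as well.
\item The function $u$ may be any real-analytic function whose derivative grows at least like a positive power.
\item For all limit orbits outside a countable set, we obtain scattering asymptotics in the global energy norm.
\end{enumerate}

We now describe the methods. As in \cite{KK07,K17}, any omega-limit trajectory $\eta$ of $\zeta$ has spectrum in $[-m,m]$, and $F(\eta)$ has no new frequencies. As in \cite{C19}, we compare $|\eta|^2$ with $\bar\eta F(\eta)$. We continue both functions to complex times along a curve on which the first one is real and increasing, so that $u$ is needed only near the positive half-line. The growth of $u$ forces this curve to be asymptotically horizontal. A length--area argument of Denjoy--Carleman--Ahlfors type shows that this is impossible.

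The obstacle to selecting an orbit is radiation with frequency close to $\pm m$. It moves slowly and could be reabsorbed, and the energy bound for the spectrum degenerates there. To control it, we change the dispersion relation outside $[-m,m]$. Near a nonresonant solitary wave, the modified equation has an exact family of quasiperiodic solutions whose spectrum avoids $\pm m$. This family plays a role similar to the refined profiles of Cuccagna and Maeda \cite{CM}. We bound the distance from $\zeta$ to the family by the outgoing radiation, which is square integrable. The bound comes from a compactness argument in which every admissible solution of the linearized equation is tangent to the family, an idea familiar from the uniqueness of tangent cones \cite{AA}. No decay rate for the internal mode is needed. The spectrum of the linearization was studied for the closely related 1D model by Comech and Kopylova \cite{CK}; we derive the facts that we use.

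Section~\ref{s-main} states the results, and Section~\ref{s-red} reduces the problem to an equation for $\zeta$. Section~\ref{s-spec} identifies the omega-limit trajectories. The quasiperiodic family is built in Section~\ref{s-aux} and is used in Section~\ref{s-thr} to prove the threshold estimate. Section~\ref{s-proof} completes the proof. The appendices contain the analysis of the resonance conditions and a counterexample.

\section{Main results}\label{s-main}

\subsection*{Model}
We write $\psi=\psi_{reg}+\zeta G$ and use the phase space ${\cal D}_F=D_F\times\dot D$ of \cite{K16,K17}, where
\[
\dot D=H^1(\R^3)+\C G,\qquad
D_F=\{\psi\in\dot D:\ \psi_{reg}\in H^2(\R^3),\ \psi_{reg}(0)=F(\zeta)\}.
\]
It is contained in the energy space ${\cal E}=\dot D\oplus L^2(\R^3)$ of states $\Psi=(\psi,\pi)$, with the norm
\[
\|\Psi\|_{\cal E}=\|\psi_{reg}\|_{H^1}+|\zeta|+\|\pi\|_{L^2}.
\]
Let ${\cal L}^2_{loc}=L^2_{loc}\oplus L^2_{loc}$, and let ${\cal U}(t)$ be the free Klein--Gordon group.

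\medskip\noindent
{\bf Assumption A.} \emph{The potential $U(\zeta)=u(|\zeta|^2)$ belongs to $C^2(\C)$, the function $u$ is real-analytic on $(0,\infty)$, and there are $c_0,\varepsilon_0>0$ such that $u'(s)\ge c_0s^{\varepsilon_0}$ for large $s$.}
\medskip

All potentials of \cite{K17} satisfy this assumption. So do, for example, $|\zeta|^p-|\zeta|^2$ with real $p>2$, $e^{|\zeta|^2}-2|\zeta|^2$, and $|\zeta|^4-\log(1+|\zeta|^2)$. We set
\[
a(s)=4\pi u'(s)-m,\qquad f(\zeta)=a(|\zeta|^2)\zeta=4\pi F(\zeta)-m\zeta .
\]
Since $U\in C^2$, the function $a$ is continuous on $[0,\infty)$.

\subsection*{Global well-posedness}
The following theorem applies under Assumption A.

\begin{theorem}[{\cite{K16}}]\label{wp}
Let $U\in C^2(\C)$ and $U(\zeta)\ge c_1|\zeta|^2-c_2$ with $c_1>0$. For every $\Psi_0\in{\cal D}_F$, system \eqref{KG} has a unique solution $\Psi=(\psi,\dot\psi)\in C(\R,{\cal D}_F)$ with $\Psi(0)=\Psi_0$. The energy
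\[
{\cal H}(\Psi)=\|\pi\|^2_{L^2}+\|\nabla\psi_{reg}\|^2_{L^2}+m^2\|\psi_{reg}\|^2_{L^2}+U(\zeta)
\]
is conserved. In particular, $\Psi(t)$ is bounded in $\cal E$.
\end{theorem}

\subsection*{Solitary waves and the main theorem}
For $|\omega|\le m$ put
\[
\kappa(\omega)=\sqrt{m^2-\omega^2},\qquad
G_\omega(x)=\frac{e^{-\kappa(\omega)|x|}}{4\pi|x|},\qquad
\Phi_\omega=(G_\omega,-i\omega G_\omega).
\]
The solitary waves are the solutions $qe^{-i\omega t}\Phi_\omega$, where $|\omega|<m$ and either $q=0$ or
\begin{equation}\label{sol}
\kappa(\omega)+a(|q|^2)=0 .
\end{equation}
We also call the corresponding function $\zeta(t)=qe^{-i\omega t}$ a solitary wave. With $\kappa=\kappa(\omega)$ and $\kappa_\pm=\kappa(\omega\pm\mu)$, define
\begin{equation}\label{Gamma}
\Gamma(\omega,\mu)=\frac{(\kappa-\kappa_+)(\kappa-\kappa_-)}{2\kappa-\kappa_+-\kappa_-}
\quad\text{for }0<|\mu|\le m-|\omega|,\qquad
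\Gamma(\omega,0)=-\frac{\kappa\omega^2}{m^2}.
\end{equation}

\begin{definition}\label{def-res}
For a nonzero solitary wave put $\gamma=|q|^2a'(|q|^2)$. The wave is \emph{resonant} if $\gamma=0$, or $\gamma=\Gamma(\omega,0)$, or $\gamma=\Gamma(\omega,\mu)$ for some $\mu\in(0,m-|\omega|]$ such that $\omega+\mu\Z$ contains $m$ or $-m$. The zero wave is resonant if $a(0)\in[-m,0]$.
\end{definition}

\begin{theorem}[Main Theorem]\label{main}
Let Assumption A hold, and let $\Psi(t)$ be the solution with arbitrary initial data in ${\cal D}_F$.
\begin{enumerate}
\item[(i)] There are solitary waves with parameters $q_\pm\ge0$, $\omega_\pm\in(-m,m)$, and real $C^1$ functions $\vartheta_\pm$, such that as $t\to\pm\infty$
\begin{equation}\label{orbit}
\Psi(t)-q_\pm e^{-i\vartheta_\pm(t)}\Phi_{\omega_\pm}\to0\quad\text{in }{\cal L}^2_{loc},
\qquad\dot\vartheta_\pm(t)\to\omega_\pm .
\end{equation}
\item[(ii)] If the limit wave is nonresonant, then there is $\Xi_\pm\in H^1\oplus L^2$ such that
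\begin{equation}\label{scat}
\big\|\Psi(t)-q_\pm e^{-i\vartheta_\pm(t)}\Phi_{\omega_\pm}-{\cal U}(t)\Xi_\pm\big\|_{\cal E}\to0,
\qquad t\to\pm\infty .
\end{equation}
\item[(iii)] The resonant solitary waves form at most countably many orbits.
\end{enumerate}
\end{theorem}

For some potentials there are no resonant waves, and we obtain soliton resolution for all data.

\begin{corollary}\label{cor}
Let $U=\sum_{n=0}^Nu_n|\zeta|^{2n}$, where $N\ge2$, $u_N>0$, $u_n\ge0$ for $n\ge2$, and $u_1<-m/(8\pi)$. Then \eqref{scat} holds for every solution.
\end{corollary}

\begin{remark}
Part (i) requires no nonresonance condition. We do not claim \eqref{scat} for resonant limits, nor the convergence of $\vartheta_\pm(t)-\omega_\pm t$. Appendix~\ref{a-ex} shows that even attraction to the set of solitary waves can fail if the growth condition is dropped, or if analyticity is replaced by $C^\infty$ smoothness.
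\end{remark}

By time reversal, we need only consider $t\to+\infty$.

\section{Reduced equation and compactness}\label{s-red}

We write $\jb t=(1+t^2)^{1/2}$, $\tilde g(\nu)=\int e^{i\nu t}g(t)\,dt$ and $\spec g=\operatorname{supp}\tilde g$. The operator $b(D)$ multiplies $\tilde g$ by $b$. For $|\nu|>m$ put $\kappa(\nu)=-i\,{\rm sgn}(\nu)\sqrt{\nu^2-m^2}$. Let
\[
K(t)={\bf 1}_{t>0}\,\frac{mJ_1(mt)}t,\qquad\Lambda g=\dot g+K*g,
\]
where $J_1$ is the Bessel function. Then $|K(t)|\le C\jb t^{-3/2}$ and $\tilde K(\nu)=\kappa(\nu)+i\nu$, so that $\Lambda=\kappa(D)$.

Let $\lambda(t)$ be the value at $x=0$ of the free solution with initial data $\Psi_0$. We use the following facts from \cite{K16} and \cite[Sections 3, 5, 6]{K17}. They come from the explicit retarded fundamental solution and the local decay of free waves, and their proofs do not use polynomiality.

\begin{proposition}\label{known}
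(i) The function $\lambda$ is continuous on $[0,\infty)$ and tends to zero. The function $\zeta$ belongs to $C^1_b[0,\infty)$ and satisfies
\[
\dot\zeta(t)+\int_0^tK(s)\zeta(t-s)\,ds+f(\zeta(t))=4\pi\lambda(t),\qquad t\ge0 .
\]
(ii) If $t_n\to\infty$ and $\zeta(t_n+t)\to qe^{-i\omega t}$ in $C^1_{loc}(\R)$ with $|\omega|\le m$, then $\Psi(t_n)\to q\Phi_\omega$ in ${\cal L}^2_{loc}$.
\end{proposition}

We redefine $\zeta$ for $t<0$ so that $\zeta\in C_b^1(\R)$ and $\zeta=0$ for $t\le-1$. Then
\begin{equation}\label{red}
\Lambda\zeta+f(\zeta)=h\quad\text{on }\R,
\end{equation}
where $h$ is continuous, vanishes for $t\le-1$, and equals $4\pi\lambda+O(t^{-3/2})$ as $t\to\infty$.

\subsection*{Energy bounds}
For $\Psi\in\cal E$ set
\[
A\Psi=\hat\pi(\xi)-i\nu\hat\psi_{reg}(\xi),\qquad\nu=\pm\sqrt{|\xi|^2+m^2}.
\]
We regard $A\Psi$ as an element of $\mathscr F=L^2(\R^3\times\{\pm\})$, with the norm scaled so that ${\cal H}(\Psi)=\|A\Psi\|_{\mathscr F}^2+U(\zeta)$. The map $A:H^1\oplus L^2\to\mathscr F$ is an isomorphism, and it turns ${\cal U}(t)$ into multiplication by $e^{-i\nu t}$. In polar coordinates, $d\xi=|\nu\kappa(\nu)|\,d\nu\,dS$. Since $\hat G=\nu^{-2}$, system \eqref{KG} gives
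\begin{equation}\label{Aeq}
(\partial_t+i\nu)A\Psi(t)=i\dot\zeta(t)/\nu,\qquad t\ge0 .
\end{equation}
We call $\beta\in C^\infty(\R)$ an \emph{exterior cutoff} if $\beta=0$ on $[-m,m]$ and $\beta(\nu)=1$ for large $|\nu|$.

\begin{lemma}\label{L2}
We have $h\in L^2(\R)$ and
\begin{equation}\label{B}
\sup_{T\in\R}\int_{|\nu|>m}\Big|\int_{-\infty}^Te^{i\nu t}\dot\zeta(t)\,dt\Big|^2\,\Big|\frac{\kappa(\nu)}\nu\Big|\,d\nu<\infty .
\end{equation}
Moreover, $\beta(D)\zeta\in H^1(\R)$ for every exterior cutoff $\beta$.
\end{lemma}

\begin{proof}
The state $\Psi_0$ is the sum of a compactly supported pair in $L^2\oplus L^2$ and a pair $\Xi\in H^2\oplus H^1$. The first contributes $O(t^{-3/2})$ to $\lambda$, by the asymptotics of the fundamental solution inside the light cone. The second contributes a constant multiple of $\sum_\pm\int e^{-i\nu t}\nu^{-1}A\Xi\,d\xi$. By Plancherel's theorem in $\nu$, the squared $L^2(\R)$ norm of this function is at most $C\int|\kappa|^2|A\Xi|^2d\nu\,dS\le C\|A\Xi\|^2_{\mathscr F}$. Hence $h\in L^2$.

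Integrating \eqref{Aeq} and using the boundedness of $A\Psi(t)$, we get \eqref{B}. Since $|\beta|^2\le C|\kappa/\nu|$, the functions $\beta(D)({\bf 1}_{t<T}\dot\zeta)$ are bounded in $L^2$. Letting $T\to\infty$ gives $\beta(D)\dot\zeta\in L^2$. This proves the last claim, because $\beta$ vanishes near zero.
\end{proof}

\subsection*{Omega-limit trajectories}

\begin{lemma}\label{comp}
Every sequence $t_n\to\infty$ has a subsequence along which $\zeta(t_n+\cdot)\to\eta$ in $C^1_{loc}(\R)$. The limit is bounded, solves $\Lambda\eta+f(\eta)=0$, and satisfies
\[
\spec f(\eta)\subset\spec\eta\subset[-m,m].
\]
\end{lemma}

\begin{proof}
The convergence and the equation follow from the Arzel\`a--Ascoli theorem, \eqref{red}, and $h(t)\to0$. Lemma~\ref{L2} implies $\beta(D)\eta=0$ for every exterior cutoff, so $\spec\eta\subset[-m,m]$. Finally, differentiation and convolution with $K\in L^1$ do not enlarge the spectrum.
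\end{proof}

\section{Nonlinear spectral analysis}\label{s-spec}

\begin{proposition}\label{rigid}
Let Assumption A hold. Let $\eta$ be a bounded continuous function with compact spectrum, and suppose that $\spec f(\eta)$ lies in the convex hull of $\spec\eta$. Then $\eta(t)=qe^{-i\omega t}$ for some $q\in\C$ and $\omega\in\R$.
\end{proposition}

A bounded function whose spectrum has at most one point is of this form. So suppose that the convex hull of $\spec\eta$ has length $\sigma>0$. The bounded real functions
\[
\rho=|\eta|^2,\qquad W=\bar\eta f(\eta)=\rho\,a(\rho)
\]
have spectrum in $[-\sigma,\sigma]$. They therefore extend to entire functions with
\begin{equation}\label{type}
|\rho(z)|+|W(z)|\le Ce^{\sigma|\Im z|}.
\end{equation}
By the Titchmarsh theorem \cite[Theorem 4.3.3]{H}, convex hulls of compact supports add under convolution. Hence $\pm\sigma\in\spec\rho$, and $\rho$ has exponential type exactly $\sigma$.

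For an entire function of type $\sigma$ which is real and bounded on $\R$, the Ahlfors--Heins theorem (\cite{AH}, \cite[Section 7.2]{Bo}) states that
\begin{equation}\label{AH}
r^{-1}\log|\rho(re^{i\theta})|\to\sigma\sin\theta,\qquad r\to\infty,
\end{equation}
in two senses. It holds for almost every $\theta\in(0,\pi)$. It also holds uniformly on any compact subinterval of $(0,\pi)$, if $r$ avoids a set of finite logarithmic measure.

The next two lemmas contradict each other, and this will prove Proposition~\ref{rigid}. Put $s_0=\sup_\R\rho>0$. By an \emph{ascending curve} we mean a piecewise smooth curve $z(s)$, $s_1\le s<s_2\le\infty$, in the upper half-plane, such that $s_1>s_0$, $\rho(z(s))=s$, and $z(s)\to\infty$ as $s\to s_2$.

\subsection{Continuation along a curve}

\begin{lemma}\label{curve}
There is an ascending curve along which $\arg z$ tends to $0$ or to $\pi$.
\end{lemma}

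\begin{proof}
We first recall Iversen's property: if $B$ is an open disc and $O$ is a component of $\rho^{-1}(B)$, then $\rho(O)$ is dense in $B$. Indeed, suppose that $\rho(O)$ omits a neighbourhood of $b\in B$. Let $\phi$ be a M\"obius map of $B$ onto the unit disc with $\phi(b)=0$. Then $1/\phi(\rho)$ is bounded and holomorphic in $O$, has modulus $1$ on $\partial O$, and has modulus greater than $1$ in $O$. This contradicts the Phragm\'en--Lindel\"of maximum principle.

Extend $a$ holomorphically to a neighbourhood $N$ of $(0,\infty)$. Take a disc $B\subset N$ centred at $s_0$ and a component $O$ of $\rho^{-1}(B)$ which meets $\R$. Take a disc $B'\subset B$ whose real diameter lies in $(s_0,\infty)$. By Iversen's property, $O$ contains a component $O'$ of $\rho^{-1}(B')$. The set $\rho(O')$ is connected and dense in $B'$, so it meets the real diameter. Thus $\rho(z_1)=s_1>s_0$ for some $z_1\in O$.

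Let $z(s)$, $s_1\le s<s_2$, be a maximal continuous solution of $\rho(z(s))=s$ starting at $z_1$. Near any point, $\rho$ is a constant plus a power of a local coordinate. So $z(s)$ is piecewise smooth and can be continued through critical points. If it had a finite limit point as $s\to s_2$, it would converge to that point, since $\rho^{-1}(s_2)$ is discrete, and it could be continued further. Hence $z(s)\to\infty$.

The curve lies in a component of $\rho^{-1}(N)$ which contains a real interval. Therefore $W=\rho\,a(\rho)$ on it. Assumption A and \eqref{type} give
\begin{equation}\label{slow}
|\rho(z)|^{1+\varepsilon_0}\le Ce^{\sigma|\Im z|}\quad\text{on the curve}.
\end{equation}
The curve does not meet $\R$. After complex conjugation, if necessary, it is an ascending curve satisfying \eqref{slow}.

Choose $\theta>0$ arbitrarily small such that \eqref{AH} holds for both $\theta$ and $\pi-\theta$. The inequality in \eqref{slow} fails on the far parts of these two rays. It also fails on a sequence of circular arcs joining the rays, with radii tending to infinity. So the curve eventually stays outside the sector between the rays. Since it is connected, the lemma follows.
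\end{proof}

\subsection{A length--area estimate}

\begin{lemma}\label{nocurve}
Along an ascending curve, $\arg z$ cannot tend to $0$ or to $\pi$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $\arg z\to0$ along an ascending curve $\cal C$. Discard an initial piece so that $\cal C$ starts at its nearest point to the origin, and join that point to the origin by a segment $L$.

For large $r$, let $S_r=\{re^{i\phi}:0\le\phi\le\theta(r)\}$ be the shortest such arc which ends on $\cal C$. Then $\theta(r)\to0$. The arcs $S_r$ are disjoint crosscuts of the domain between $\R_+$ and $L\cup\cal C$. They cut off an increasing family of bounded domains $\Omega_r$.

The function $v=\log^+(|\rho|/s_0)$ is subharmonic and locally Lipschitz. It vanishes on $\R$, and it is positive and increasing along $\cal C$. Put $M(r)=\max_{\overline\Omega_r}v$. The maximum principle and \eqref{type} give
\begin{equation}\label{M}
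C^{-1}\le M(r)\le C\max_{S_r}v\le C'r .
\end{equation}
For $r<r'<2r$, the function $v$ vanishes at one end of $S_{r'}$. Hence
\[
M(r)^2\le M(r')^2\le C\,r'\theta(r')\int_{S_{r'}}|\nabla v|^2\,|dz|
\]
for almost all such $r'$. Integration in $r'$ yields
\begin{equation}\label{la}
M(r)^2\le o(1)\int_{\Omega_{2r}}|\nabla v|^2,\qquad r\to\infty .
\end{equation}

Let $\varphi=1$ on $\overline\Omega_{2r}$, and $\varphi=\min\{1,(2-|z|/(2r))_+\}$ on the rest of $\overline\Omega_{4r}$. This function is continuous, vanishes on $S_{4r}$, and satisfies $\int|\nabla\varphi|^2\le3\pi$. Apply the divergence theorem in $\Omega_{4r}$ to $\varphi^2v\nabla\log|\rho|$. The flux through $\R_+$ and $S_{4r}$ is zero. The flux through $\cal C$ is zero by the Cauchy--Riemann equations, because $\arg\rho$ is constant there. The flux through $L$ is a constant $C_0$. Thus
\[
\int_{\Omega_{4r}}\big(\varphi^2|\nabla v|^2+2\varphi v\,\nabla\varphi\cdot\nabla v\big)=C_0,
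\]
and so
\[
\int_{\Omega_{2r}}|\nabla v|^2\le2|C_0|+12\pi M(4r)^2\le CM(4r)^2 .
\]
With \eqref{la} this gives $M(4r)\ge5M(r)$ for all large $r$, which contradicts \eqref{M}.
\end{proof}

Proposition~\ref{rigid} is proved.

\begin{corollary}\label{limits}
Every sequence $t_n\to\infty$ has a subsequence along which $\zeta(t_n+t)$ converges in $C^1_{loc}$ to a solitary wave $qe^{-i\omega t}$, and $\Psi(t_n)\to q\Phi_\omega$ in ${\cal L}^2_{loc}$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{comp} with Propositions~\ref{rigid} and \ref{known}. If $q\ne0$, the limit equation gives \eqref{sol}. The case $q\neq0$, $|\omega|=m$ is impossible, since $\psi(t)$ is bounded in $L^2$ and $G_{\pm m}\notin L^2$.
\end{proof}

\section{Nonresonant solitary waves}\label{s-aux}

In this section and the next we fix a nonresonant solitary wave $Z_0(t)=q_0e^{-i\omega_0t}$ with $q_0>0$. Put
\[
\gamma=q_0^2a'(q_0^2)\ne0,\qquad c=\kappa(\omega_0)-\gamma,\qquad\mu_*=m-|\omega_0| .
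\]
By \eqref{sol}, the real-linear derivative of $f$ at $Z_0$ is
\begin{equation}\label{df}
f'(Z_0)v=-cv+\gamma e^{-2i\omega_0t}\bar v .
\end{equation}
By Lemma~\ref{mono}, the equation $\Gamma(\omega_0,\mu)=\gamma$ has at most one root $\mu_0\in(0,\mu_*)$, and this root is simple. It is the frequency of the internal mode. If there is no root, we set $\mu_0=0$. By nonresonance, there is $\delta>0$ such that the set
\[
\Sigma=\omega_0+\mu_0\Z
\]
is at distance greater than $4\delta$ from $\pm m$.

\subsection*{The modified equation}
Choose a symbol $p$, smooth away from $\pm m$, with $p(-\nu)=\overline{p(\nu)}$ and
\[
p(\nu)=\kappa(\nu)\quad\text{for }|\nu|\le m+\delta,\qquad p(\nu)=c\quad\text{for }|\nu|\ge m+2\delta .
\]
Choose $\chi\in C_0^\infty$ equal to $1$ near $\pm m$ and supported within distance $\delta$ of these points. Then $p_0=p-c-\tilde K\chi$ belongs to $C_0^\infty$, and $P=p(D)$ is given by
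\begin{equation}\label{P}
Pv=cv+p_0(D)v+K*\chi(D)v .
\end{equation}
Fix an exterior cutoff $\beta$ which is positive outside $[-m,m]$. The symbol $\kappa-p$ is smooth, is $O(|\nu|)$, and vanishes for $|\nu|\le m+\delta$. Hence
\begin{equation}\label{LP}
\|(\Lambda-P)g\|_{L^2}\le C\|\beta(D)g\|_{H^1},\qquad g\in C_b^1(\R).
\end{equation}

For $v=e^{-i\omega_0t}y$, the linearized equation
\begin{equation}\label{lin}
Pv+f'(Z_0)v=0
\end{equation}
and its conjugate form the system $B(D)(y,\bar y)^T=0$, where
\[
B(\mu)=\begin{pmatrix}p(\mu+\omega_0)-c&\gamma\\ \gamma&p(\mu-\omega_0)-c\end{pmatrix}.
\]
In the notation of \eqref{Gamma} with $\omega=\omega_0$,
\begin{equation}\label{det}
\det B(\mu)=\begin{cases}
(2\kappa-\kappa_+-\kappa_-)\big(\Gamma(\omega_0,\mu)-\gamma\big),&|\mu|\le\mu_*,\\
-\gamma^2,&\mu\in\mu_0\Z,\ |\mu|>\mu_* .
\end{cases}
\end{equation}
In the second case one diagonal entry vanishes. So on $[-\mu_*,\mu_*]\cup\mu_0\Z$ the determinant has a zero of order exactly two at $0$, simple zeros at $\pm\mu_0$ if $\mu_0>0$, and no other zeros.

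\subsection*{Quasiperiodic solutions}

\begin{lemma}\label{family}
There is a uniformly bounded set $\cM\subset C(\R)$, compact for locally uniform convergence, with the following properties.
\begin{enumerate}
\item[(a)] $\cM$ is invariant under time shifts and under ${\rm U}(1)$. It contains all solitary waves with $(|q|,\omega)$ close to $(q_0,\omega_0)$.
\item[(b)] Each $Z\in\cM$ satisfies $PZ+f(Z)=0$ and $\chi(D)Z=0$. If $Z_n\to Z_0$ in $\cM$, then any compact set disjoint from $\Sigma$ is disjoint from $\spec Z_n$ for large $n$.
\item[(c)] $|Z(t)-Z'(t)|\le C\jb t\|Z-Z'\|_{L^2(0,1)}$ for $Z,Z'\in\cM$.
\item[(d)] Near $Z_0$, the set $\cM$ is a $C^1$ submanifold of $L^2(-1,1)$. Its real dimension is $4$ if $\mu_0>0$, and $2$ otherwise. Its tangent space $\cal T$ at $Z_0$ consists of solutions of \eqref{lin} with spectrum in $\{\omega_0,\omega_0\pm\mu_0\}$.
\end{enumerate}
\end{lemma}

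\begin{proof}
Since $\gamma\ne0$, equation \eqref{sol} defines a smooth function $q(\omega)$ near $(q_0,\omega_0)$. We treat the case $\mu_0>0$. If $\mu_0=0$, omit Step 1 and set $z=0$ in Step 2.

\emph{Step 1.} We use the Crandall--Rabinowitz argument \cite{CR}. Let $X$ be the real Hilbert space of functions $Y(\phi)=\sum y_ke^{-ik\phi}$ in $H^4(\R/2\pi\Z)$ with real coefficients $y_k$. Put
\[
{\cal F}(Y,\omega,\mu)=\sum_kp(\omega+k\mu)y_ke^{-ik\phi}+f(Y).
\]
For $(\omega,\mu)$ near $(\omega_0,\mu_0)$, all points $\omega+k\mu$ are at distance greater than $3\delta$ from $\pm m$. The numbers $p(\omega+k\mu)$ are then real, and all but finitely many equal $c$. So $\cal F$ is a smooth $X$-valued map near $(q_0,\omega_0,\mu_0)$. Also ${\cal F}(q(\omega),\omega,\mu)=0$.

The derivative $\partial_Y{\cal F}(q_0,\omega_0,\mu_0)$ is block diagonal. It multiplies $y_0$ by $2\gamma$ and acts on $(y_k,y_{-k})$, $k\ge1$, by the real symmetric matrix $B(k\mu_0)$. These matrices are constant for large $k$. By \eqref{det}, only $B(\mu_0)$ is singular, and it has rank one. Let $Y_1$ span its kernel. The range of $\partial_Y\cal F$ is $Y_1^\perp$. Moreover, $Y_1\cdot B'(\mu_0)Y_1\ne0$, because $\mu_0$ is a simple zero of $\det B$.

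The implicit function theorem therefore applies to
\[
\epsilon^{-1}{\cal F}\big(q(\omega)+\epsilon Y,\omega,\mu\big)=0,\qquad Y\in Y_1+Y_1^\perp,
\]
whose left side extends smoothly to $\epsilon=0$. We obtain smooth solutions $Y_{\omega,\epsilon}$ and $\mu(\omega,\epsilon)$, equal to $Y_1$ and $\mu_0$ at $(\omega_0,0)$. At $\epsilon=0$ the equation is linear and block diagonal. Hence $Y_{\omega,0}$ contains only the harmonics $k=\pm1$.

\emph{Step 2.} For $\vartheta\in\R/2\pi\Z$ and small $z=\epsilon e^{i\phi}$, $\epsilon\ge0$, set
\[
Z_{\vartheta,\omega,z}(t)=e^{i\vartheta-i\omega t}\Big[q(\omega)+\epsilon Y_{\omega,\epsilon}\big(\mu(\omega,\epsilon)t+\phi\big)\Big].
\]
The function $\epsilon Y_{\omega,0}(\mu(\omega,0)t+\phi)$ is real-linear in $z$. It differs from the last term in the brackets by a function whose first derivatives in $(\omega,z)$ are $O(\epsilon)$, locally uniformly in $t$. So $Z_{\vartheta,\omega,z}$ is $C^1$ in the parameters, including at $z=0$. Its first derivatives in the parameters are bounded by $C\jb t$. At $(0,\omega_0,0)$ they equal $e^{-i\omega_0t}$ times
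\[
iq_0,\qquad q'(\omega_0)-iq_0t,\qquad Y_1(\mu_0t),\qquad Y_1(\mu_0t+\pi/2).
\]
These four functions are linearly independent over $\R$ on any interval.

Thus the parametrization, as a map into $L^2(0,1)$ or $L^2(-1,1)$, is an immersion along the circle $\{\omega=\omega_0,\,z=0\}$ and is injective on it. It is therefore a bi-Lipschitz embedding of $\{|\omega-\omega_0|\le\epsilon_1,\ |z|\le\epsilon_1\}$ for small $\epsilon_1$. Let $\cM$ be the corresponding set of functions. Properties (a) and (b) hold by construction. Property (c) follows from the bi-Lipschitz bound and the bound on the derivatives. Differentiating $PZ+f(Z)=0$ in the parameters gives (d).
\end{proof}

\subsection*{The linearized equation}
Let $w(t)=\jb t^{-3/2}$ for $t\le0$ and $w(t)=\jb t^{-3}$ for $t>0$. Then
\begin{equation}\label{w}
w(t)\le C\jb{t-s}^3w(s),\qquad|K(t-s)|\le C\jb t^3w(s).
\end{equation}
Let $\cal V$ be the space of $v\in L^2_{loc}(\R)$ such that $\|v\|_{L^2(j,j+1)}$ grows at most polynomially in $j$ and $\int w|\chi(D)v|^2dt<\infty$. By \eqref{w} and the Cauchy--Schwarz inequality, formula \eqref{P} defines $Pv$ as a tempered distribution for $v\in\cal V$. By Fubini's theorem, $\widetilde{Pv}=p\tilde v$ on $\R\setminus\{\pm m\}$.

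\begin{lemma}\label{liouville}
If $v\in\cal V$ solves \eqref{lin} and $\spec v\subset[-m,m]\cup\Sigma$, then $v\in\cal T$.
\end{lemma}

\begin{proof}
Put $y=e^{i\omega_0t}v$ and $\Theta=\{\pm(m-\omega_0),\pm(m+\omega_0)\}$. Outside $\Theta$ we have $B(\mu)(\tilde y,\tilde{\bar y})^T=0$. Since $\gamma\ne0$, the sets $\spec y$ and $\spec\bar y=-\spec y$ coincide outside $\Theta$. The hypothesis then gives $\spec y\setminus\Theta\subset[-\mu_*,\mu_*]\cup\mu_0\Z$. By \eqref{det}, $\spec y\subset\{0,\pm\mu_0\}\cup\Theta$. So $y$ is a finite sum of exponentials with polynomial coefficients.

Let $\omega_0+\mu=\pm m$, and let $y_1(t)$ and $y_2(t)$ be the coefficients of $e^{-i\mu t}$ in $y$ and $\bar y$. The condition $\int w|\chi(D)v|^2<\infty$ forces $y_1$ to be constant. The first row of the system gives $\gamma y_2=cy_1$. Hence $y_2$ is constant too, and $B(\mu)(y_1,y_2)^T=0$. If $|\mu|=\mu_*$, then $B(\mu)$ is invertible. Otherwise $\omega_0-\mu\notin[-m,m]\cup\Sigma$, so $y_2=0$, and the second row gives $y_1=0$. In both cases $y_1=y_2=0$. Therefore $\spec y\subset\{0,\pm\mu_0\}$.

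Since $\gamma\ne0$, the system $B(D)(g_1,g_2)^T=0$ determines $g_2$ from $g_1$ and reduces to $(\det B)(D)g_1=0$. By \eqref{det}, its solutions with spectrum in $\{0,\pm\mu_0\}$ form a complex space of dimension $\dim_\R\cal T$. Those of the form $(y,\bar y)$ form a real space of at most the same dimension. By Lemma~\ref{family}(d), they all come from $\cal T$.
\end{proof}

\section{Spectrum near the thresholds}\label{s-thr}

\subsection*{A local estimate}
For $g\in C_b(\R)$ and $j\in\Z$, put $I_j=(j-1,j+1)$ and
\[
d_j(g)=\min_{Z\in\cM}\|g-Z\|_{L^2(I_j)},\qquad
r_j(g)=\|Pg+f(g)\|_{L^2(I_j)}+\|\beta(D)g\|_{L^2(I_j)} .
\]
Let $Z^j$ be a minimizer. Then $\|Z^l-Z^{l+1}\|_{L^2(l,l+1)}\le d_l+d_{l+1}$. Lemma~\ref{family}(a),(c) gives
\begin{equation}\label{chain}
\|g-Z^j\|_{L^2(I_k)}\le C\jb{k-j}\sum_{|l-j|\le|k-j|}d_l .
\end{equation}
Now $\chi(D)g=\chi(D)(g-Z^j)$, and $\chi(D)$ is convolution with a Schwartz function. Hence
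\begin{equation}\label{chi}
\sup_{I_j}\big(|\chi(D)g|^2+|\partial_t\chi(D)g|^2\big)\le C\sum_l\jb{l-j}^{-5}d_l^2 .
\end{equation}

\begin{lemma}\label{local}
For any $R,\tau>0$ there is $\epsilon>0$ with the following property. If $\sup|g|\le R$ and
\begin{equation}\label{close}
\min_\vartheta\ \sup_{|t|\le1/\epsilon}|g(t)-e^{i\vartheta}Z_0(t)|\le\epsilon,
\end{equation}
then
\begin{equation}\label{loc}
d_0(g)^2\le\tau\sum_lw(l)d_l(g)^2+\epsilon^{-1}\sum_lw(l)r_l(g)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, after rotations, there are uniformly bounded functions $g_n$ converging locally uniformly to $Z_0$, such that $b_n=d_0(g_n)>0$ and
\begin{equation}\label{contra}
\sum w(l)d_l(g_n)^2\le b_n^2/\tau,\qquad\sum w(l)r_l(g_n)^2=o(b_n^2).
\end{equation}
Let $Z_n$ be a minimizer for $d_0(g_n)$. Then $b_n\to0$, and $Z_n\to Z_0$ locally uniformly by Lemma~\ref{family}(c). Put $v_n=(g_n-Z_n)/b_n$.

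By \eqref{chain} and \eqref{contra}, $\|v_n\|_{L^2(I_k)}\le C\jb k^4$. By \eqref{chi}, \eqref{w} and \eqref{contra}, $\int w|\chi(D)v_n|^2\le C$. So a subsequence converges weakly in $L^2_{loc}$, and in $\mathscr S'$, to some $v\in\cal V$. The functions $p_0(D)v_n$ and $\chi(D)v_n$ converge locally uniformly. So does $K*\chi(D)v_n$, because \eqref{w} and the weighted bound make the tails of this integral uniformly small.

Subtract $PZ_n+f(Z_n)=0$ from $Pg_n+f(g_n)$ and divide by $b_n$. Using \eqref{df}, \eqref{P} and \eqref{contra}, we get
\[
\gamma e^{-2i\omega_0t}\bar v_n+p_0(D)v_n+K*\chi(D)v_n\to0\quad\text{in }L^2_{loc}.
\]
Since $\gamma\ne0$, it follows that $v_n\to v$ strongly in $L^2_{loc}$, and that $v$ solves \eqref{lin}.

Next, $\beta(D)g_n/b_n\to0$ in $\mathscr S'$ by \eqref{contra}. Together with Lemma~\ref{family}(b), this shows that $\spec v\subset[-m,m]\cup\Sigma$. By Lemma~\ref{liouville}, $v\in\cal T$. Since $\cM$ is a $C^1$ manifold near $Z_0$, there are $Z_n'\in\cM$ with $Z_n'=Z_n+b_nv+o(b_n)$ in $L^2(I_0)$. Then $\|g_n-Z_n'\|_{L^2(I_0)}=o(b_n)$, which contradicts the definition of $b_n$.
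\end{proof}

\subsection*{An estimate on long time intervals}
Put
\[
\alpha=(1-\chi){\bf 1}_{[-m,m]}\in C_0^\infty(-m,m),\qquad\zeta^{out}=\zeta-\alpha(D)\zeta .
\]
Where $\zeta(t)\ne0$, let $\omega(t)=-\Im(\dot\zeta(t)/\zeta(t))$ be the instantaneous frequency. The next estimate is uniform in the length of the time interval.

\begin{proposition}\label{key}
There is a neighbourhood $\cal O$ of $(q_0,\omega_0)$ with the following property. Let $t_n\to\infty$ and $t_n<t_n'<\infty$. Suppose that $\zeta(t_n+\cdot)\to e^{i\vartheta}Z_0$ in $C^1_{loc}$, and that $(|\zeta(t)|,\omega(t))\in\cal O$ for $t\in[t_n,t_n']$. Then
\[
\|\dot\zeta^{out}\|_{L^2(t_n,t_n')}\to0 .
\]
\end{proposition}

\begin{proof}
Take $\epsilon$ from Lemma~\ref{local}, with $R=q_0+\sup|\zeta|$ and $\tau=(2\sum_l w(l))^{-1}$. Choose $\cal O$ compact and so small that each solitary wave with $(|q|,\omega)\in\cal O$ belongs to $\cM$ and satisfies \eqref{close} with right side $\epsilon/2$. We may assume that $\vartheta=0$.

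We replace the past of the solution by the solitary wave. Let $\varphi$ be smooth and nondecreasing, with $\varphi=0$ for $t\le-2$ and $\varphi=1$ for $t\ge-1$. Put $\zeta_n=\zeta(t_n+\cdot)$ and
\[
g_n=Z_0+\varphi\,(\zeta_n-Z_0),\qquad e_n=\zeta_n-g_n=(1-\varphi)(\zeta_n-Z_0).
\]
The functions $e_n$ are uniformly bounded, vanish for $t\ge-1$, and tend to zero pointwise. By dominated convergence,
\begin{equation}\label{tail}
\|k*e_n\|_{L^2(0,\infty)}\to0\quad\text{for every bounded, rapidly decreasing }k .
\end{equation}

\emph{Step 1: $\|K*e_n\|_{L^2(0,\infty)}\to0$.} The kernel $K$ decays too slowly for \eqref{tail}, and we use the energy bound instead. On $t>0$ we may replace $K(t)$ by $K(t)-K(-t)$ in this convolution. The Fourier transform of the new kernel is $2i\nu+2\kappa{\bf 1}_{|\nu|>m}$.

For small $\varsigma>0$, let $0\le\chi_\varsigma\le1$ be smooth, equal to $1$ near $\pm m$, and supported within distance $\varsigma$ of these points. Define $K_\varsigma$ by $\tilde K_\varsigma=2\chi_\varsigma\kappa{\bf 1}_{|\nu|>m}$. The function $K(t)-K(-t)-K_\varsigma(t)$ is bounded. Its Fourier transform is smooth, with integrable derivatives of every positive order. So it decreases rapidly, and \eqref{tail} applies to it.

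It remains to estimate $K_\varsigma*e_n$. We have $(1-\varphi)\zeta_n=\int\varphi'(s){\bf 1}_{t<s}\,\zeta_n\,ds$. By \eqref{B} and integration by parts, the Fourier transform of this function is bounded in $L^2(\{m<|\nu|<2m\},|\kappa|\,d\nu)$, uniformly in $n$. The Fourier transform of $(1-\varphi)Z_0$ is smooth away from $\omega_0$. Therefore
\[
\|K_\varsigma*e_n\|^2_{L^2(\R)}\le C\int_{m<|\nu|<m+\varsigma}|\kappa|^2|\tilde e_n|^2d\nu\le C\varsigma^{1/2},
\]
with $C$ independent of $n$ and $\varsigma$. Let $n\to\infty$ and then $\varsigma\to0$.

\emph{Step 2: $\sum_lr_l(g_n)^2\to0$.} The function $\Lambda g_n+f(g_n)$ vanishes for $t\le-2$ and tends to zero uniformly on $[-2,0]$. For $t>0$ it equals $h(t_n+t)-K*e_n(t)$. By Lemma~\ref{L2} and Step 1, it tends to zero in $L^2(\R)$.

Recall that $1-\beta\in C_0^\infty$. For $t>0$ we have $\beta(D)g_n=\beta(D)\zeta_n+(1-\beta)(D)e_n$. This tends to zero in $H^1(0,\infty)$ by Lemma~\ref{L2} and \eqref{tail}. Also $\beta(D)g_n=\beta(D)(g_n-Z_0)$, where $g_n-Z_0$ is uniformly bounded, vanishes for $t\le-2$, and tends to zero in $C^1_{loc}$. By dominated convergence, $\beta(D)g_n\to0$ in $H^1(-\infty,0)$. The claim now follows from \eqref{LP}.

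\emph{Step 3: summation.} Let $N_n$ be the integer part of $t_n'-t_n$. For any integers $j_n\le N_n$, a subsequence of $g_n(j_n+\cdot)$ converges to a solitary wave with parameters in $\cal O$. This is clear if $j_n$ is bounded above, and otherwise it follows from Corollary~\ref{limits}. There are two consequences. First, for large $n$, condition \eqref{close} holds for all the functions $g_n(j+\cdot)$ with $j\le N_n$. Second, $d_{N_n+k}(g_n)\to0$ for each fixed $k$.

The sum $S_n=\sum_{j\le N_n}d_j(g_n)^2$ is finite, since $d_j(g_n)=0$ for $j\le-3$. Apply \eqref{loc} to $g_n(j+\cdot)$ and sum over $j\le N_n$. Using $\sum_{l\ge k}w(l)\le Ck^{-2}$ for $k\ge1$, we get
\[
S_n\le\tfrac12S_n+C\sum_{k\ge1}k^{-2}d_{N_n+k}(g_n)^2+C\sum_lr_l(g_n)^2 .
\]
The $d_j(g_n)$ are uniformly bounded, so the last two sums tend to zero. Hence $S_n\to0$.

Summing \eqref{chi} over $0\le j\le N_n$ now gives $\|\chi(D)\dot g_n\|_{L^2(0,t_n'-t_n)}\to0$. By \eqref{tail}, the same holds with $\zeta_n$ in place of $g_n$. Finally, $1-\alpha-\chi$ is an exterior cutoff, so $\dot\zeta^{out}-\chi(D)\dot\zeta\in L^2(\R)$ by Lemma~\ref{L2}.
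\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s-proof}

Part (iii) is proved in Appendix~\ref{a-res}. We use it in the proof of part (i).

\subsection*{Splitting of the energy}
For $\alpha\in C_0^\infty(-m,m)$ and $\zeta^{out}=\zeta-\alpha(D)\zeta$, define elements of $\mathscr F$ by
\[
A^{in}(t)=b_\nu(D)\zeta(t),\qquad b_\nu(\mu)=\frac{\mu\,\alpha(\mu)}{i\nu(\nu-\mu)},\qquad
A^{out}(t)=A\Psi(t)-A^{in}(t).
\]
By \eqref{Aeq}, $(\partial_t+i\nu)A^{out}=i\dot\zeta^{out}/\nu$. Since $|\kappa/\nu|\le1$ for $|\nu|\ge m$, Plancherel's theorem gives
\begin{equation}\label{out}
\|e^{i\nu t'}A^{out}(t')-e^{i\nu t}A^{out}(t)\|_{\mathscr F}\le C\|\dot\zeta^{out}\|_{L^2(t,t')},\qquad0\le t<t' .
\end{equation}

\begin{lemma}\label{split}
Let $t_n\to\infty$, and let $\zeta(t_n+t)\to qe^{-i\omega t}$ in $C^1_{loc}$, where $\alpha(\omega)=1$. Then $A^{in}(t_n)\to A(q\Phi_\omega)$ in $\mathscr F$, and
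\[
\|A^{out}(t_n)\|^2_{\mathscr F}\to{\cal H}(\Psi_0)-{\cal H}(q\Phi_\omega).
\]
\end{lemma}

\begin{proof}
The functions $\nu^2b_\nu$, $|\nu|\ge m$, form a bounded set in $C_0^\infty$. So the kernel of $b_\nu(D)$ is bounded by $C\nu^{-2}\jb t^{-2}$. Since $\nu^{-2}\in\mathscr F$, dominated convergence gives $A^{in}(t_n)\to qb_\nu(\omega)$ in $\mathscr F$. This limit equals $A(q\Phi_\omega)$, because $\hat G_\omega=(\nu^2-\omega^2)^{-1}$.

By Proposition~\ref{known}(ii) and the boundedness of $\Psi(t)$ in $\cal E$, the sequence $A\Psi(t_n)$ converges weakly to the same limit. Hence $A^{out}(t_n)\to0$ weakly. It remains to expand ${\cal H}(\Psi_0)=\|A^{in}+A^{out}\|_{\mathscr F}^2+U(\zeta)$.
\end{proof}

The energy of a nonzero solitary wave is a function $E(s)$ of $s=|q|^2$ alone. To compute it, put $\kappa=-a(s)$ and use
\[
(-\Delta+m^2)(G_\omega-G)=\omega^2G_\omega,\qquad
\int G_\omega^2=\frac1{8\pi\kappa},\qquad\int G_\omega G=\frac1{4\pi(m+\kappa)} .
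\]
We find
\begin{equation}\label{E}
4\pi E(s)=s\Big(\frac{m^2}\kappa-m\Big)+4\pi u(s),\qquad
4\pi E'(s)=\frac{m^2}{\kappa^2}\big(\gamma-\Gamma(\omega,0)\big).
\end{equation}
In particular, $E'\ne0$ at nonresonant waves.

\subsection*{Convergence to one orbit}
We claim that $|\zeta(t)|$ converges as $t\to\infty$. Suppose not. By Corollary~\ref{limits}, every number strictly between $\liminf|\zeta|$ and $\limsup|\zeta|$ is the amplitude of a solitary wave. The roots of $a(s)=-m$ in $(0,\infty)$ are isolated. So by part (iii) we can choose such an amplitude $q_0$ whose frequencies $\pm\omega_0$ are nonzero and whose two waves are nonresonant.

Let ${\cal O}_\pm$ be disjoint compact neighbourhoods of $(q_0,\pm\omega_0)$ given by Proposition~\ref{key}. Shrink them so that the corresponding cutoffs $\alpha$ equal $1$ at all frequencies occurring in them. Choose $q_1$ with $q_0<q_1<\limsup|\zeta|$, so close to $q_0$ that
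\begin{equation}\label{neq}
E(q_1^2)\ne E(q_0^2)
\end{equation}
and all solitary waves with amplitude in $[q_0,q_1]$ have parameters in the interior of ${\cal O}_+\cup{\cal O}_-$. This is possible by \eqref{E} and \eqref{sol}.

There are intervals $[t_n,t_n']$ with $t_n\to\infty$ such that
\[
|\zeta(t_n)|=q_0,\qquad|\zeta(t_n')|=q_1,\qquad q_0\le|\zeta|\le q_1\quad\text{on }[t_n,t_n'].
\]
By Corollary~\ref{limits}, for large $n$ the point $(|\zeta(t)|,\omega(t))$ stays in ${\cal O}_+\cup{\cal O}_-$ on $[t_n,t_n']$. By continuity it stays in one of the two sets. Passing to a subsequence, we may assume that this set does not depend on $n$, and that $\zeta(t_n+\cdot)$ and $\zeta(t_n'+\cdot)$ converge to solitary waves. Proposition~\ref{key} and \eqref{out} give
\[
\|A^{out}(t_n')\|_{\mathscr F}-\|A^{out}(t_n)\|_{\mathscr F}\to0 .
\]
By Lemma~\ref{split}, $E(q_1^2)=E(q_0^2)$. This contradicts \eqref{neq}.

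Thus $|\zeta(t)|\to q_+$. If $q_+=0$, then \eqref{orbit} follows from Corollary~\ref{limits}, with $\omega_+=0$ and $\vartheta_+=0$. If $q_+>0$, write $\zeta=|\zeta|e^{-i\vartheta_+}$ for large $t$. The function $\dot\vartheta_+(t)=\omega(t)$ is bounded and continuous. Its limit points solve $\kappa(\omega)=-a(q_+^2)$, so there are at most two of them. Hence it converges to some $\omega_+\in(-m,m)$. Corollary~\ref{limits} now gives \eqref{orbit}, and part (i) is proved.

\subsection*{Asymptotics in the energy norm}
Let the limit wave be nonzero and nonresonant, and take it as $Z_0$. Proposition~\ref{key} applies to a subsequence of any sequence of intervals $[t_n,t_n']$ with $t_n\to\infty$. By \eqref{out} and the Cauchy criterion, $e^{i\nu t}A^{out}(t)$ converges in $\mathscr F$. Write the limit as $A\Xi_+$ with $\Xi_+\in H^1\oplus L^2$. By Lemma~\ref{split},
\[
A^{in}(t)-A\big(q_+e^{-i\vartheta_+(t)}\Phi_{\omega_+}\big)\to0\quad\text{in }\mathscr F .
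\]
Since also $\zeta(t)-q_+e^{-i\vartheta_+(t)}\to0$, we obtain \eqref{scat}.

Now let $q_+=0$ and $a(0)\notin[-m,0]$. Then $\kappa(\nu)+a(0)$ has no real zeros. Wiener's lemma, applied to $(\kappa+a(0))/(1-i\nu)$, shows that $1/(\kappa+a(0))=\tilde k$ with $k\in L^1$. By \eqref{red},
\[
\zeta=k*(h+{\bf 1}_{t\le T}V\zeta)+k*({\bf 1}_{t>T}V\zeta),\qquad V=a(0)-a(|\zeta|^2).
\]
The first term belongs to $L^2\cap L^\infty$. Since $V(t)\to0$, for large $T$ the linear map $g\mapsto k*({\bf 1}_{t>T}Vg)$ is a contraction in both $L^2$ and $L^\infty$. Hence $\zeta\in L^2$, and then $\dot\zeta\in L^2$ by \eqref{red}. Now \eqref{out} with $\alpha=0$ gives \eqref{scat}. This proves part (ii). \hfill$\Box$

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $a(0)<-3m/2$, so the zero wave is nonresonant. The function $a$ is convex. For a nonzero solitary wave this gives
\[
\gamma=sa'(s)\ge a(s)-a(0)>\tfrac32m-\kappa\ge\kappa/2 .
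\]
By Lemma~\ref{mono}, $\Gamma\le\kappa/2$. So the wave is nonresonant.
\end{proof}

\appendix
\section{Appendix. The resonance conditions}\label{a-res}

\begin{lemma}\label{mono}
For $|\omega|<m$, the function $\Gamma(\omega,\cdot)$ is continuous on $[0,m-|\omega|]$ and has positive derivative in the interior. Moreover, $-\kappa\le\Gamma\le\kappa/2$.
\end{lemma}

\begin{proof}
Let $0<\mu<m-|\omega|$, and put $x=(\kappa_-+\kappa_+)/2$ and $y=(\kappa_--\kappa_+)/2$. Since $\kappa''<0$, we have $dx/d\mu<0$ and $0<x<\kappa$. The identities $xy=\omega\mu$ and $x^2+y^2=\kappa^2-\mu^2$ give
\[
y^2=\frac{\omega^2(\kappa^2-x^2)}{x^2+\omega^2},\qquad
2\Gamma=\kappa-x-\frac{\omega^2(\kappa+x)}{x^2+\omega^2}.
\]
This proves the upper bound and the continuity at $\mu=0$. Continuity at the other endpoint is clear from \eqref{Gamma}. Further,
\[
-2(x^2+\omega^2)^2\frac{d\Gamma}{dx}=x^4+\omega^2(x^2+2\omega^2)-2\kappa\omega^2x .
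\]
The right side is positive if $\omega=0$. If $\omega\ne0$, the inequality $y^2<x^2$ gives $\omega^2\kappa^2<x^2(x^2+2\omega^2)$. Hence
\[
2\kappa\omega^2x<2x^2|\omega|\sqrt{x^2+2\omega^2}\le x^4+\omega^2(x^2+2\omega^2).
\]
Thus $d\Gamma/d\mu>0$, and $\Gamma\ge\Gamma(\omega,0)\ge-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Resonance does not depend on the sign of $\omega$. So we take $\omega=\omega(s)=\sqrt{m^2-a(s)^2}$ and count the resonant values of $s=|q|^2>0$. Since $a$ is analytic and nonconstant, its level sets and the zeros of $\gamma(s)=sa'(s)$ are countable. The remaining conditions are
\begin{equation}\label{reso}
\gamma(s)=\Gamma\big(\omega(s),\mu(\omega(s))\big),
\end{equation}
where $\mu(\omega)$ is one of the functions
\[
0,\qquad\frac{m-\omega}k\quad(k\ge1),\qquad\frac{m+\omega}k\quad(k\ge2).
\]
Up to level sets of $a$, the admissible range is $0<\omega<\omega^*$. Here $\omega^*=m$ in the first two cases, and $\omega^*=m(k-1)/(k+1)$ in the third.

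Let $J$ be a component of $\{s>0:-m<a(s)<-\kappa(\omega^*)\}$. Both sides of \eqref{reso} are analytic on $J$; for $\mu=m-\omega$, note that $\kappa_+\equiv0$. It therefore suffices to show that \eqref{reso} cannot hold identically on $J$. Suppose that it does. Since $a(s)\to\infty$, the right endpoint $s_1$ of $J$ is finite, and $\omega(s_1)$ is $0$ or $\omega^*$. Comparing orders of vanishing shows that a bound
\begin{equation}\label{imp}
|\gamma(s)|\le C|a(s)-a(s_1)|,\qquad s\uparrow s_1,
\end{equation}
is impossible.

\emph{Case $\omega(s_1)=0$.} Then $a(s_1)=-m$ and $a'(s_1)\le0$. If $\mu\not\equiv0$, we get $\gamma(s_1)=\Gamma(0,m/k)>0$, a contradiction. If $\mu\equiv0$, then $|\gamma|\le C\omega^2$, which gives \eqref{imp}.

\emph{Case $\omega(s_1)=m$.} Then $a(s_1)=0$, and $|\Gamma|\le\kappa=|a|$ gives \eqref{imp}.

\emph{Case $\omega(s_1)=\omega^*<m$.} Near $a(s_1)$, the quantities $\kappa$, $\kappa_-$ and $\kappa_+^2$ are analytic functions of $a$, and $\kappa_+^2$ has a simple zero at $a(s_1)$. If $\kappa_-=\kappa$ at this point, then $|\gamma|\le C|\kappa-\kappa_-|$ gives \eqref{imp}. Otherwise $\gamma(s_1)\ne0$, so $\kappa_+^2$ has a simple zero also as a function of $s$. But \eqref{reso} can be written as
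\[
\frac1{\kappa-\kappa_+}=\frac1\gamma-\frac1{\kappa-\kappa_-}.
\]
The right side is analytic at $s_1$, with value $1/\kappa\neq0$. So $\kappa_+$ extends analytically across $s_1$, and its square cannot have a simple zero there.
\end{proof}

\section{Appendix. A two-frequency solution}\label{a-ex}

Multifrequency solutions for the 1D equation with several oscillators were found in \cite{KK10}. Outside Assumption A, one oscillator is enough. Fix $0<\omega<m/3$ and put
\[
\psi(x,t)=G_\omega(x)\cos\omega t+\tfrac14G_{3\omega}(x)\cos3\omega t .
\]
Then $\zeta=y^3+y/4$, where $y=\cos\omega t$. The inverse function $y(\zeta)$ is odd and real-analytic on $\R$. Define
\[
a(\zeta^2)=-\kappa(3\omega)-\big(\kappa(\omega)-\kappa(3\omega)\big)\frac{y(\zeta)}\zeta,\qquad\zeta\in\R .
\]
The function $a$ is real-analytic and nonconstant on $[0,\infty)$. Also $4\pi u'(s)\to m-\kappa(3\omega)>0$ as $s\to\infty$, so Theorem~\ref{wp} applies. By construction,
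\[
4\pi\psi_{reg}(0,t)=m\zeta-\kappa(\omega)y-\kappa(3\omega)(\zeta-y)=4\pi F(\zeta).
\]
Thus $\psi$ is a real, nonconstant, periodic solution of \eqref{KG}. It does not approach the set of solitary waves. Hence the growth condition in Assumption A cannot be omitted.

Since $|\zeta(t)|\le5/4$, we may change $a$ smoothly for $s>2$ so that $a(s)=s$ for large $s$, without affecting this solution. Hence analyticity cannot be replaced by $C^\infty$ smoothness.

\begin{thebibliography}{99}

\bibitem{ANO} R. Adami, D. Noja, C. Ortoleva, Orbital and asymptotic stability for standing waves of a nonlinear Schr\"odinger equation with concentrated nonlinearity in dimension three, \emph{J. Math. Phys.} {\bf 54} (2013), 013501.

\bibitem{AH} L. Ahlfors, M. Heins, Questions of regularity connected with the Phragm\'en--Lindel\"of principle, \emph{Ann. of Math.} {\bf 50} (1949), 341--346.

\bibitem{AA} W. Allard, F. Almgren, On the radial behavior of minimal surfaces and the uniqueness of their tangent cones, \emph{Ann. of Math.} {\bf 113} (1981), 215--265.

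\bibitem{Bo} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{C19} A. Comech, Solutions with compact time spectrum to nonlinear Klein--Gordon and Schr\"odinger equations and the Titchmarsh theorem for partial convolution, \emph{Arnold Math. J.} {\bf 5} (2019); arXiv:1810.09047.

\bibitem{C21} A. Comech, On solutions with compact spectrum to nonlinear Klein--Gordon and Schr\"odinger equations, arXiv:2109.02187.

\bibitem{CKK} A. Comech, A. Komech, E. Kopylova, Attractors of Hamiltonian nonlinear partial differential equations, arXiv:2212.14152.

\bibitem{CK} A. Comech, E. Kopylova, On spectral and orbital stability for the Klein--Gordon equation coupled to an anharmonic oscillator, arXiv:2012.04413.

\bibitem{CR} M. Crandall, P. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} {\bf 8} (1971), 321--340.

\bibitem{CM} S. Cuccagna, M. Maeda, Revisiting asymptotic stability of solitons of nonlinear Schr\"odinger equations via refined profile method, arXiv:2111.02681.

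\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{KK07} A. I. Komech, A. A. Komech, Global attractor for a nonlinear oscillator coupled to the Klein--Gordon field, \emph{Arch. Ration. Mech. Anal.} {\bf 185} (2007), 105--142.

\bibitem{KK10} A. I. Komech, A. A. Komech, On global attraction to solitary waves for the Klein--Gordon field coupled to several nonlinear oscillators, \emph{J. Math. Pures Appl.} {\bf 93} (2010), 91--111.

\bibitem{KKS} A. Komech, E. Kopylova, D. Stuart, On asymptotic stability of solitons for nonlinear Schr\"odinger equation, arXiv:0807.1878.

\bibitem{K16} E. Kopylova, On global well-posedness for Klein--Gordon equation with concentrated nonlinearity, \emph{J. Math. Anal. Appl.} {\bf 443} (2016), 1142--1157; arXiv:1607.00377.

\bibitem{K17} E. Kopylova, On global attraction to solitary waves for Klein--Gordon equation with concentrated nonlinearity, \emph{Nonlinearity} {\bf 30} (2017); arXiv:1611.09882.

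\bibitem{KK19} E. Kopylova, A. Komech, On global attractor of 3D Klein--Gordon equation with several concentrated nonlinearities, \emph{Dyn. Partial Differ. Equ.} {\bf 16} (2019), 105--124.

\end{thebibliography}

\end{document}
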